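\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\real}{\mathbb{R}}
\newcommand{\mani}{\mathcal{M}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\mat}[1]{\mathsf{#1}}
\newcommand{\Ex}{\mathbb{E}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Implicit Manifold Reconstruction with\\ Dimension-Free Errors and Nearly Optimal Reach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a finite $\eps$-sample of a compact smooth $m$-manifold $\mani\subset\real^d$ that has no boundary and has reach at least one. Let $\theta>0$ be at most a small absolute constant, and suppose that $\sqrt m\,\eps\le\theta^2$. We construct from $P$ a function $\varphi:\real^d\to\real^{d-m}$ with the following guarantees, in which all hidden constants are absolute. First, the zeros of $\varphi$ near $\mani$ form a smooth manifold $Z$ that is ambient isotopic to $\mani$, with Hausdorff error $O(\eps^2)$ and normal angle error $O(\eps)$. Both orders are optimal. Second, the reach of $Z$ is at least $1-O(\theta)$. Third, $\varphi(x)$ depends only on the sample points within distance $3\sqrt m\,\eps/\theta$ from $x$, and a projection operator with the same locality converges to $Z$ at a geometric rate. The sample need not be uniform, and no tangent spaces need to be given. Other choices of the neighborhood radius reduce the support radius to $O(\eps)$, or allow $\eps$ to be of order $m^{-1/4}$.
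\end{abstract}

\section{Introduction}

A point cloud in $\real^d$ is often modeled as a sample of an unknown manifold $\mani$ whose dimension $m$ is much smaller than $d$. Manifold reconstruction asks for a manifold that has the topology of $\mani$ and is close to it in position and in tangent directions. If the output is to be used for projecting points or for solving differential equations, it should also have a large reach.

Simplicial reconstructions with topological and geometric guarantees were given by Cheng, Dey and Ramos~\cite{CDR}, Boissonnat, Guibas and Oudot~\cite{BGO}, and Boissonnat and Ghosh~\cite{BG}. Cheng and Chiu~\cite{CC} gave an implicit reconstruction in arbitrary codimension. Their input is an $\eps$-sample with at most $\kappa$ points in any ball of radius $\eps$, together with approximate tangent spaces. They define a function with support radius $4m\eps$ whose zero set near $\mani$ is homeomorphic to $\mani$. The Hausdorff error is $O(m^{5/2}\eps^2)$ and the angular error is $O(m^2\sqrt{\kappa\eps})$, provided that $\eps$ is below a threshold that depends on $d$. They ask for an angular error of order $\eps$ and for a threshold that depends on $m$ alone.

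In this paper, we meet both requests with a new function, remove $m$ from the error bounds as well, and preserve almost all of the reach. Let $\mani\subset\real^d$ be a compact smooth manifold without boundary, with dimension $1\le m<d$ and reach at least one. Let $P\subset\mani$ be a finite \emph{$\eps$-sample}, meaning that every point of $\mani$ is within distance $\eps$ from $P$. The input consists of $P$, $m$, $\eps$, and a \emph{neighborhood radius} $r$ such that
\begin{equation}\label{eq:param}
\eps\le c_0r,\qquad r\le c_0,\qquad \sqrt m\,\eps^2\le c_0r,
\end{equation}
where $c_0>0$ is a small absolute constant. Put $\lambda=\sqrt m\,\eps/r$.

Our main result, Theorem~\ref{thm:main}, gives a function $\varphi$ with support radius $3r$ whose zeros near $\mani$ form a smooth manifold ambient isotopic to $\mani$. The Hausdorff error is $O(\eps^2)$, the angular error is $O((1+\lambda)\eps)$, and the reach is at least $1/(1+O(r+\lambda+\lambda^2))$. No hidden constant depends on $m$, $d$, $\mani$ or $P$. The table shows three choices of $r$. In it, $\theta\in(0,c_0]$ is arbitrary.

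\begin{center}\small
\begin{tabular}{l|lllll}
 & condition & support & Hausdorff & angle & reach\\ \hline
\cite{CC} & $\eps\le\eps_0(d)$ & $4m\eps$ & $O(m^{5/2}\eps^2)$ & $O(m^2\sqrt{\kappa\eps})$ & no bound\\
$r=\eps/c_0$ & $\sqrt m\,\eps\le c_0^2$ & $O(\eps)$ & $O(\eps^2)$ & $O(\sqrt m\,\eps)$ & $\Omega(1/m)$\\
$r=\sqrt m\,\eps/\theta$ & $\sqrt m\,\eps\le\theta^2$ & $3\sqrt m\,\eps/\theta$ & $O(\eps^2)$ & $O(\eps)$ & $1-O(\theta)$\\
$r=c_0$ & $m^{1/4}\eps\le c_0^2$ & $3c_0$ & $O(\eps^2)$ & $O(\eps+\sqrt m\,\eps^2)$ & $\Omega(\frac1{1+m\eps^2})$
\end{tabular}
\end{center}

For the second choice, both errors are optimal up to absolute constants, and the reach cannot be improved beyond $1+O(\eps^2)$. Taking $\theta=m^{1/4}\sqrt\eps$ gives reach $1-O(m^{1/4}\sqrt\eps)$. The price is that $\varphi$ is not in closed form. Its definition uses a finite convex program at each sample point and Gaussian measures of polyhedra.

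Smooth reconstructions have also been studied in analysis and statistics. Fefferman, Ivanov, Kurylev, Lassas and Narayanan~\cite{FIKLN} approximate a locally flat set by a manifold of bounded curvature. Their constants do not depend on $d$, so independence of $d$ is not new by itself, but they depend on $m$, some of them exponentially. The closest result on the dependence on $m$ is due to Fefferman, Ivanov, Lassas and Narayanan~\cite{FILN}, who obtain an implicit reconstruction with reach $\Omega(m^{-6})$. Li and Yao~\cite{LY} state a reach bound for a mean shift estimator on $C^3$ manifolds, with an unspecified constant that may depend on the manifold. Both~\cite{FILN} and~\cite{LY} allow Gaussian noise, which we do not treat. Local polynomial fits give higher order accuracy under bounds on higher derivatives~\cite{AL,SL}, with constants that depend on $m$. Dal Poz Kou\v{r}imsk\'a, Lieutier and Wintraecken~\cite{DLW} smooth a manifold with an arbitrarily small loss of reach, but they need the entire manifold rather than a sample. We know of no earlier local reconstruction from a sample that has dimension-free errors of optimal order, or whose reach is guaranteed to approach that of $\mani$.

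Several of our ingredients come from earlier work. Projecting an averaged displacement onto an averaged normal space is the scheme of~\cite{CC,putative}; see also~\cite{AA}. Fefferman, Mitter and Narayanan~\cite{FMN} fit local sections by convex programming and patch them together, losing factors that depend on $m$. Patching with a slowly varying partition of unity, so as to lose only a factor close to one, is an idea of Fefferman~\cite{Fef}. Partitions of unity derived from random partitions are familiar from Lipschitz extension~\cite{LN}. Our contribution lies in two quantitative steps and in their combination. A polynomial of nearly least curvature that fits the sample in a ball of radius $2r$ has errors that depend on $\eps$, and not on $r$ or $m$. Weights obtained by smoothing Voronoi cells with a Gaussian vary at rate $O(\sqrt m/r)$ for every sample, however uneven it is. So we can enlarge $r$ until the blending is harmless, without paying for it in accuracy.

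Section~\ref{sec:def} defines $\varphi$, and the remaining sections analyze it.

\section{Function formulation}\label{sec:def}

Write $B(x,\rho)$ for the closed ball with center $x$ and radius $\rho$, and $\pi_E$ for the orthogonal projection onto a linear subspace $E$. Fix a smooth function $\chi:\real\to[0,1]$ that equals one on $(-\infty,1/2]$ and zero on $[1,\infty)$. Set
\[
\eta=\eps/r,\qquad k=\lceil m/\eta^3\rceil,\qquad \sigma=\frac{r}{128\sqrt m}.
\]

\paragraph{Approximate tangent spaces.}
For $p\in P$, let $\mat A_p$ minimize
\[
\max\{(q-p)^t\mat A(q-p): q\in P\cap B(p,5\eps)\}
\]
over the orthogonal projections $\mat A$ of rank $d-m$. If $\sqrt m\,\eps\le c_0$, we may instead minimize over all symmetric $\mat A$ with $0\preceq\mat A\preceq\mat I$ and trace $d-m$. This is the semidefinite relaxation used in~\cite{VVYZ}, and it covers the first two choices of $r$ in the table. In either case, let $E_p$ be spanned by eigenvectors for the $m$ smallest eigenvalues of $\mat A_p$. Define local coordinates
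\[
u_p(x)=\pi_{E_p}(x-p),\qquad w_p(x)=\pi_{E_p^\perp}(x-p).
\]

\paragraph{Patches.}
Let $K_p=E_p\cap B(0,2r)$. Choose a finite set $X_p\subset K_p$ such that every point of $K_p$ is within distance $\eta r/(2k^2)$ from $X_p$. Choose a finite set $\Theta_p$ of unit vectors in $E_p$ such that every unit vector in $E_p$ is within distance $\eta$ from $\Theta_p$. Consider the following convex program over polynomial maps $g:E_p\to E_p^\perp$ of degree at most $2k$:
\begin{equation}\label{eq:program}
\begin{aligned}
&\text{minimize}&& J(g)=\max\{\norm{\partial_v^2g(a)}: a\in X_p,\ v\in\Theta_p\}\\
&\text{subject to}&& \norm{g(u_p(q))-w_p(q)}\le\eps^2\quad\text{for all } q\in P\cap B(p,2r).
\end{aligned}
\end{equation}
Lemma~\ref{lem:curv} shows that the program is feasible. Let $g_p$ be any feasible solution whose value is within $\eta$ of the infimum. The displacement of $x$ from the graph of $g_p$ is
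\[
\psi_p(x)=w_p(x)-g_p(u_p(x)).
\]
A polynomial in~\eqref{eq:program} has $\binom{2k+m}{m}=(r/\eps)^{O(m)}$ vector coefficients, and $X_p$ and $\Theta_p$ can be chosen with $(mr/\eps)^{O(m)}$ elements. We will see in Section~\ref{sec:patch} that $B(p,2r)$ contains at least $(r/\eps)^m$ sample points. Hence, when $r\ge\sqrt m\,\eps$, the size of the program is polynomial in $d$ and $|P\cap B(p,2r)|$.

\paragraph{Weights.}
Let $V_p$ be the closed Voronoi cell of $p$ with respect to $P\cap B(p,2r)$. Let $Y$ be a Gaussian vector in $\real^d$ with mean zero and covariance $\sigma^2\mat I$. Define
\[
h_p(x)=\chi\Bigl(\frac{\norm{x-p}}r\Bigr)\cdot\Pr[x+Y\in V_p],
\qquad
\omega(x,p)=\frac{h_p(x)}{\sum_{q\in P}h_q(x)},
\]
with $\omega(x,p)=0$ if the denominator vanishes.

\paragraph{The function.}
Let $\mat C_x=\sum_{p\in P}\omega(x,p)\,\pi_{E_p}$. Let $\mat B_x$ be a $d\times(d-m)$ matrix whose columns are orthonormal eigenvectors for the $d-m$ smallest eigenvalues of $\mat C_x$, and let $L_x$ be its column space. We define
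\[
\psi(x)=\sum_{p\in P}\omega(x,p)\,\psi_p(x),\qquad \varphi(x)=\mat B_x^t\,\psi(x).
\]
Only sample points $p\in B(x,r)$ contribute, and the data attached to $p$ are computed from $P\cap B(p,2r)$. So $\varphi(x)$ depends only on $P\cap B(x,3r)$.

The matrix $\mat B_x$ need not vary continuously. We therefore analyze
\[
\Psi(x)=\mat B_x\varphi(x)=\Pi_x\psi(x),\qquad\text{where }\Pi_x=\pi_{L_x},
\]
which has the same zeros as $\varphi$. Let $U$ be the set of points within distance $r/8$ from $\mani$. Our reconstruction is
\[
Z=\{x\in U:\varphi(x)=0\}.
\]

\section{Preliminaries}

\subsection{Definitions}

The tangent and normal spaces of $\mani$ at $z$ are the linear subspaces $T_z$ and $N_z$. For another manifold $S$, we write $T_xS$ and $N_xS$. The \emph{reach} of a closed set is the supremum of the numbers $\tau$ such that every point at distance less than $\tau$ from the set has a unique nearest point in it. The nearest point map of $\mani$ is denoted by $\nu$.

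Vectors carry the Euclidean norm and matrices the operator norm. For subspaces $E$ and $F$ of equal dimension, $\sin\angle(E,F)=\norm{\pi_E-\pi_F}=\norm{\pi_{E^\perp}\pi_F}$. We write $\partial_v$ for the derivative in direction $v$, and put $\norm{D^2f(x)}=\max_{\norm v=1}\norm{\partial_v^2f(x)}$. By polarization, this is also the norm of $D^2f(x)$ as a bilinear map.

The notation $a=b+O(t)$ means that $\norm{a-b}\le Ct$ for an absolute constant $C$. In the proofs, these constants do not depend on $c_0$, and $c_0$ is taken small enough in terms of them. We assume~\eqref{eq:param} throughout, and we put
\[
\alpha=(1+\lambda)\eps,\qquad \delta=r+\lambda+\lambda^2,\qquad \ell=\eps^2/r.
\]
We will use the relations
\[
\eta\le\min\{\lambda,c_0\},\qquad \lambda\eps\le c_0,\qquad \alpha\le\min\{2c_0,\delta\},\qquad \eps/\sigma=128\lambda,\qquad \eps^2/c_0\le\ell\le c_0\eps.
\]

\subsection{Basic results}

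The first two lemmas collect known results.

\begin{lemma}\label{lem:basic}\mbox{}
\begin{enumerate}
\item \emph{(\cite[Theorem~4.18]{Fed})} A compact smooth submanifold $S$ without boundary has reach at least $\tau$ if and only if $\norm{\pi_{N_xS}(y-x)}\le\norm{y-x}^2/(2\tau)$ for all $x,y\in S$.
\item \emph{(\cite[Theorem~4.8]{Fed})} If $z\in\mani$, $n\in N_z$ and $\norm n<1$, then $\nu(z+n)=z$. If $x$ and $y$ are within distance $s<1$ from $\mani$, then $\norm{\nu(x)-\nu(y)}\le\norm{x-y}/(1-s)$.
\item \emph{(\cite{BLW})} For $y,z\in\mani$, we have $\sin(\angle(T_y,T_z)/2)\le\norm{y-z}/2$. In particular, $\norm{\pi_{T_y}-\pi_{T_z}}\le\norm{y-z}$.
\item \emph{(\cite{LS,NSW})} For $z$ and $n$ as in (ii), $\nu$ is smooth near $z+n$ and $D\nu(z+n)=(\mat I-\mat S_n)^{-1}\pi_{T_z}$, where the shape operator $\mat S_n:T_z\to T_z$ satisfies $\norm{\mat S_n}\le\norm n$.
\end{enumerate}
\end{lemma}

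\begin{lemma}\label{lem:tools}\mbox{}
\begin{enumerate}
\item \emph{(Kellogg~\cite{Kel})} A real polynomial $h$ of degree at most $j$ satisfies $\max\norm{\nabla h}\le(j^2/\rho)\max|h|$, where both maxima are taken over a Euclidean ball of radius $\rho$.
\item \emph{(Sudakov--Fernique, see~\cite{AT})} Let $(\xi_i)$ and $(\xi_i')$ be finite centered Gaussian families such that $\Ex(\xi_i-\xi_j)^2\le\Ex(\xi_i'-\xi_j')^2$ for all $i,j$. Then $\Ex\max_i\xi_i\le\Ex\max_i\xi_i'$.
\end{enumerate}
\end{lemma}

The next lemma is standard too. We prove it because the leading constant one matters.

\begin{lemma}\label{lem:graph}
Let $\rho>0$ be at most a small absolute constant. Let $z\in\mani$, and let $E$ be an $m$-dimensional subspace with $\norm{\pi_E-\pi_{T_z}}\le\rho$. The part of $\mani$ in the cylinder
\[
\{z+u+w: u\in E,\ w\in E^\perp,\ \norm u<\rho,\ \norm w<\rho\}
\]
is the graph $w=f(u)$ of a smooth map on $\{u\in E:\norm u<\rho\}$. It satisfies $f(0)=0$, $\norm{Df}=O(\rho)$ and $\norm{D^2f}\le1+O(\rho)$.
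\end{lemma}
\begin{proof}
Let $y$ and $y'$ be points of $\mani$ in the cylinder. Lemma~\ref{lem:basic}(iii) gives $\norm{\pi_{E^\perp}-\pi_{N_y}}\le3\rho$. As $\norm{y'-y}\le4\rho$, Lemma~\ref{lem:basic}(i) gives
\[
\norm{\pi_{E^\perp}(y'-y)}\le5\rho\norm{y'-y}.
\]
So $y\mapsto\pi_E(y-z)$ is an injective local diffeomorphism on this part of $\mani$, and this part stays within distance $10\rho^2<\rho/2$ from $z+E$. The image is open and contains $0$. It is relatively closed in the open ball of radius $\rho$ because $\mani$ is compact, so it is the entire ball. This defines $f$, and the displayed inequality gives $\norm{Df}=O(\rho)$.

Let $v\in E$ be a unit vector and let $y(t)=z+u+tv+f(u+tv)$. Apply Lemma~\ref{lem:basic}(i) to $y(0)$ and $y(t)$, and let $t\to0$. We obtain
\[
\norm{\pi_{N_{y(0)}}\partial_v^2f(u)}\le\norm{v+\partial_vf(u)}^2=1+O(\rho^2).
\]
Since $\partial_v^2f(u)\in E^\perp$, the left side is at least $(1-3\rho)\norm{\partial_v^2f(u)}$.
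\end{proof}

\section{Accuracy of the patches}\label{sec:patch}

The goal of this section is Lemma~\ref{lem:fit}, which bounds the error of $g_p$ in terms of $\eps$ alone. We begin with the subspace $E_p$.

\begin{lemma}\label{lem:tangent}
For every $p\in P$, $\norm{\pi_{E_p}-\pi_{T_p}}\le26\eps$.
\end{lemma}
\begin{proof}
Let $\mat R=\mat A_p^{1/2}$, so that $\norm{\mat R}\le1$. By Lemma~\ref{lem:basic}(i), every $q\in P\cap B(p,5\eps)$ satisfies $\norm{\pi_{N_p}(q-p)}\le13\eps^2$. Since $\pi_{N_p}$ is a candidate for $\mat A_p$, every such $q$ also satisfies $\norm{\mat R(q-p)}\le13\eps^2$.

Let $b$ be the maximum of $\norm{\mat Rv}$ over unit vectors $v\in T_p$, and let $v$ attain it. By Lemma~\ref{lem:graph} with $E=T_p$ and $\rho=4\eps$, some point of $\mani$ equals $p+3\eps v$ plus a vector in $N_p$ of length $O(\eps^2)$. A sample point $q$ within distance $\eps$ from it lies in $B(p,5\eps)$. We can write $q-p=3\eps v+e+n$, where $e\in T_p$, $\norm e\le\eps$ and $\norm n\le13\eps^2$. Applying $\mat R$ gives $3\eps b\le13\eps^2+\eps b+13\eps^2$. Thus $b\le13\eps$.

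The $d-m$ largest eigenvalues of $\mat A_p$ are at least $1/4$. This is clear when $\mat A_p$ is a projection. In the relaxation, the $m$ smallest eigenvalues are at most $b^2$ by the Courant--Fischer theorem. The other $d-m$ eigenvalues are at most one and their sum is at least $d-m-mb^2$, so each is at least $1-mb^2\ge1-169c_0^2\ge1/4$. Consequently, $\norm{\pi_{E_p^\perp}v'}\le2\norm{\mat Rv'}\le26\eps$ for every unit vector $v'\in T_p$.
\end{proof}

We can now apply Lemma~\ref{lem:graph} with $z=p$, $E=E_p$ and $\rho=10r$. Let $f_p$ be the resulting map. On its domain,
\begin{equation}\label{eq:fp}
\norm{f_p}=O(r^2),\qquad\norm{Df_p}=O(r),\qquad\norm{D^2f_p}\le1+O(r).
\end{equation}
Every $q\in P\cap B(p,2r)$ satisfies $u_p(q)\in K_p$ and $w_p(q)=f_p(u_p(q))$. We call such a point $u_p(q)$ a \emph{node}. If $u\in E_p$ and $\norm u\le r+2\eps$, then a sample point within distance $\eps$ from $p+u+f_p(u)$ lies in $B(p,2r)$. Hence,
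\begin{equation}\label{eq:node}
\text{every $u\in E_p$ with $\norm u\le r+2\eps$ is within distance $\eps$ from a node.}
\end{equation}
A comparison of volumes shows that there are at least $(r/\eps)^m$ nodes, as claimed in Section~\ref{sec:def}.

\begin{lemma}\label{lem:curv}
The program~\eqref{eq:program} is feasible, and $\norm{D^2g_p}\le1+O(r+\eta)$ on $K_p$.
\end{lemma}
\begin{proof}
We approximate $f_p$ by convolution with Landau's kernel. Let $\tilde f(u)=\chi(\norm u/(8r))f_p(u)$, extended by zero to $E_p$. It equals $f_p$ for $\norm u\le4r$ and vanishes for $\norm u\ge8r$. By~\eqref{eq:fp}, $\norm{D^2\tilde f}=O(1)$ everywhere.

Let $W$ be a random vector in $E_p\cap B(0,10r)$ with density proportional to $(1-\norm w^2/(10r)^2)^k$. Then $\Ex W=0$, and $\norm W^2/(10r)^2$ has the beta distribution with parameters $m/2$ and $k+1$. Therefore,
\[
\Ex\norm W^2=\frac{100r^2m}{m+2k+2}\le50r^2\eta^3=50\eta\eps^2.
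\]
For $u\in K_p$, define $g^*(u)=\Ex\tilde f(u+W)$. The support of $\tilde f$ lies in $B(u,10r)$, so $g^*(u)$ is a constant multiple of
\[
\int_{E_p\cap B(0,8r)}\tilde f(u')\Bigl(1-\frac{\norm{u'-u}^2}{(10r)^2}\Bigr)^k\,\mathrm du'.
\]
This is a polynomial in $u$ of degree at most $2k$. Taylor's theorem and $\Ex W=0$ give $\norm{g^*-f_p}=O(\eta\eps^2)\le\eps^2$ on $K_p$, so $g^*$ is feasible. Moreover, for $u\in K_p$,
\[
\norm{D^2g^*(u)}\le\Ex\norm{D^2\tilde f(u+W)}\le1+O(r)+O(\Pr[\norm W>2r])\le1+O(r+\eta).
\]
It follows that $J(g_p)\le1+O(r+\eta)$.

Let $H$ be the maximum of $\norm{D^2g_p}$ on $K_p$. Choose $a\in K_p$ and unit vectors $v\in E_p$ and $\xi\in E_p^\perp$ with $\xi^t\partial_v^2g_p(a)=H$. Let $a'\in X_p$ and $v'\in\Theta_p$ be nearest to $a$ and $v$. By Lemma~\ref{lem:tools}(i), the polynomial $\xi^t\partial_v^2g_p$ has gradient at most $2k^2H/r$ on $K_p$. So replacing $a$ by $a'$ changes its value by at most $\eta H$. Replacing $v$ by $v'$ then changes the value by at most $H\norm{v-v'}\norm{v+v'}\le2\eta H$. Thus $(1-3\eta)H\le J(g_p)$.
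\end{proof}

\begin{lemma}\label{lem:fit}
If $u\in E_p$ and $\norm u\le r$, then $\norm{g_p(u)-f_p(u)}\le22\eps^2$ and $\norm{Dg_p(u)-Df_p(u)}\le19\eps$.
\end{lemma}
\begin{proof}
Fix a unit vector $\xi\in E_p^\perp$ and let $e=\xi^t(g_p-f_p)$. We have $|e|\le\eps^2$ at every node. By~\eqref{eq:fp} and Lemma~\ref{lem:curv}, $\norm{D^2e}\le4$ on $K_p$.

Write $\nabla e(u)=Gv$, where $G\ge0$ and $v\in E_p$ is a unit vector. By~\eqref{eq:node}, there are nodes $a_+$ and $a_-$ within distance $\eps$ from $u+2\eps v$ and $u-2\eps v$, respectively. Then $v^t(a_+-a_-)\ge2\eps$ and $\norm{a_\pm-u}\le3\eps$. Taylor's theorem at $u$ gives
\[
2\eps^2\ge e(a_+)-e(a_-)\ge2\eps G-36\eps^2,
\]
so $G\le19\eps$. Expanding once more, at a node within distance $\eps$ from $u$, gives $|e(u)|\le\eps^2+19\eps^2+2\eps^2$. The lemma follows because $\xi$ is arbitrary.
\end{proof}

\section{Variation of the weights and of $L_x$}

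A ball of radius $r$ may contain arbitrarily many sample points, so we bound the total variation of the weights without counting them. If $\norm{x-p}\ge r$, then $h_p$ and all of its derivatives vanish at $x$. All sums below may therefore be restricted to $P\cap B(x,r)$.

\begin{lemma}\label{lem:weight}
The weights are smooth near $U$ and sum to one there. For every $x\in U$ and every unit vector $v$,
\[
\sum_{p\in P}|\partial_v^j\omega(x,p)|=O(\sigma^{-j}),\qquad j=1,2.
\]
\end{lemma}
\begin{proof}
We first show that $\sum_ph_p(x)\ge1/2$. Let $z=\nu(x)$ and $Q=P\cap B(x,3r)$. Choose $p_0\in P$ with $\norm{x-p_0}\le r/8+\eps\le r/4$, and consider the nonnegative random variable
\[
M=\max_{q\in Q}Y^t(q-p_0).
\]
Lemma~\ref{lem:graph}, with $E=T_z$ and $\rho=5r$, shows that $\norm{q-q'}\le2\norm{\pi_{T_z}(q-q')}$ for all $q,q'\in Q$. By Lemma~\ref{lem:tools}(ii),
\[
\Ex M\le2\,\Ex\max_{q\in Q}Y^t\pi_{T_z}(q-x)\le6r\,\Ex\norm{\pi_{T_z}Y}\le6r\sigma\sqrt m=\frac{3r^2}{64}.
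\]
So $M\le3r^2/32$ with probability at least $1/2$. Suppose that this event occurs, and let $p^*$ be a point of $Q$ nearest to $x+Y$. Expanding $\norm{x+Y-p^*}^2\le\norm{x+Y-p_0}^2$ gives
\[
\norm{x-p^*}^2\le\norm{x-p_0}^2+2M\le r^2/4.
\]
Then $P\cap B(p^*,2r)\subseteq Q$, and so $x+Y\in V_{p^*}$. The cutoff factor in $h_p(x)$ equals one for $p\in B(x,r/2)$. Therefore,
\[
\sum_{p\in P}h_p(x)\ge\sum_{p\in P\cap B(x,r/2)}\Pr[x+Y\in V_p]\ge\frac12.
\]
Each $h_p$ is smooth, so the first assertion follows.

Two distinct sample points in $B(x,r)$ are within distance $2r$ from each other. Their cells lie on opposite sides of their bisector, and hence overlap in a set of measure zero. Let $\phi$ be the density of $Y$. For $j=0,1,2$, we get
\[
\sum_{p\in P\cap B(x,r)}\bigl|\partial_v^j\Pr[x+Y\in V_p]\bigr|\le\int_{\real^d}|\partial_v^j\phi|\le2\sigma^{-j}.
\]
The last step holds because the integral equals $1$, $\Ex|\xi|/\sigma$ and $\Ex|\xi^2-1|/\sigma^2$ in the three cases, where $\xi$ is a standard normal variable. The $j$-th derivative of the cutoff factor is $O(r^{-j})=O(\sigma^{-j})$. So the product rule gives $\sum_p|\partial_v^jh_p(x)|=O(\sigma^{-j})$. The quotient rule and the bound $\sum_ph_p(x)\ge1/2$ finish the proof.
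\end{proof}

For $x\in U$ and $p\in P\cap B(x,r)$, Lemmas~\ref{lem:basic}(iii) and~\ref{lem:tangent} give
\begin{equation}\label{eq:tilt}
\pi_{E_p}=\pi_{T_{\nu(x)}}+O(r).
\end{equation}
We use this to control $L_x$ through Cauchy's integral formula, as is done in~\cite{putative,FILN}.

\begin{lemma}\label{lem:normal}
The map $x\mapsto\Pi_x$ is smooth near $U$. For every $x\in U$ and every unit vector $v$, we have $\Pi_x=\pi_{N_{\nu(x)}}+O(r)$ and $\norm{\partial_v^j\Pi_x}=O(r\sigma^{-j})$ for $j=1,2$.
\end{lemma}
\begin{proof}
Let $z=\nu(x)$. By~\eqref{eq:tilt}, $\mat C_x=\pi_{T_z}+O(r)$. Since $\sum_p\partial_v^j\omega(x,p)=0$, Lemma~\ref{lem:weight} gives
\[
\partial_v^j\mat C_x=\sum_p\partial_v^j\omega(x,p)\,(\pi_{E_p}-\pi_{T_z})=O(r\sigma^{-j}).
\]
The matrix $\mat C_x$ has $d-m$ eigenvalues within $O(r)$ of zero and $m$ eigenvalues within $O(r)$ of one. Hence,
\[
\Pi_x=\frac1{2\pi i}\oint_{|\zeta|=1/2}\mat R\,\mathrm d\zeta,\qquad\text{where }\mat R=(\zeta\mat I-\mat C_x)^{-1},
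\]
and $\norm{\mat R}\le3$ on the contour. This proves smoothness. The same integral of $\mat R_0=(\zeta\mat I-\pi_{T_z})^{-1}$ equals $\pi_{N_z}$. The three bounds follow by integrating the identities
\begin{gather*}
\mat R-\mat R_0=\mat R(\mat C_x-\pi_{T_z})\mat R_0,\qquad
\partial_v\mat R=\mat R(\partial_v\mat C_x)\mat R,\\
\partial_v^2\mat R=\mat R(\partial_v^2\mat C_x)\mat R+2\mat R(\partial_v\mat C_x)\mat R(\partial_v\mat C_x)\mat R.\qedhere
\end{gather*}
\end{proof}

\section{Faithful reconstruction}

By the previous section, $\Psi$ is smooth near $U$. We compare it with the map $x\mapsto x-\nu(x)$, then locate its zeros, and finally bound the curvature and the reach of $Z$.

\begin{lemma}\label{lem:Psi}
Let $x\in U$, $z=\nu(x)$, $n=x-z$ and $s=\norm n$. Let $t$ be any unit vector in $T_z$.
\begin{enumerate}
\item For every $p\in P\cap B(x,r)$,
\[
\psi_p(x)=n+O(rs+\eps^2),\qquad D\psi_p(x)=\pi_{N_z}+O(r),\qquad\partial_t\psi_p(x)=O(s+\eps).
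\]
\item $\Psi(x)=n+O(rs+\eps^2)$.
\item If $s\le\ell$, then $D\Psi(x)=\pi_{N_z}+O(r+\lambda\eps)$ and $\partial_t\Psi(x)=O(\alpha)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider (i). On $B(p,2r)$, define $\psi_p^*(y)=w_p(y)-f_p(u_p(y))$. This map vanishes on $\mani$, and the segment $zx$ lies in the interior of its domain. So $\psi_p^*(z)=0$ and $\partial_t\psi_p^*(z)=0$. By~\eqref{eq:fp} and~\eqref{eq:tilt},
\[
D\psi_p^*=\pi_{E_p^\perp}-Df_p\,\pi_{E_p}=\pi_{N_z}+O(r)\qquad\text{and}\qquad\norm{D^2\psi_p^*}\le2.
\]
Integration along $zx$ gives $\psi_p^*(x)=n+O(rs)$ and $\norm{\partial_t\psi_p^*(x)}\le2s$. As $\norm{u_p(x)}\le r$, Lemma~\ref{lem:fit} shows that $\psi_p-\psi_p^*$ has value $O(\eps^2)$ and derivative $O(\eps)$ at $x$. This proves (i).

Averaging over $p$ gives $\psi(x)=n+O(rs+\eps^2)$. Lemma~\ref{lem:normal} gives $\Pi_xn=n+O(rs)$, and (ii) follows.

Consider (iii). Here $rs\le\eps^2$. Since $\sum_p\partial_v\omega(x,p)=0$, every unit vector $v$ satisfies
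\[
\partial_v\Psi(x)=\Pi_x\sum_p\omega(x,p)\,\partial_v\psi_p(x)
+\Pi_x\sum_p\partial_v\omega(x,p)\,(\psi_p(x)-n)
+(\partial_v\Pi_x)\psi(x).
\]
The second term is $O(\eps^2/\sigma)=O(\lambda\eps)$ by (i) and Lemma~\ref{lem:weight}. The third term is $O(r/\sigma)\cdot O(\ell)=O(\lambda\eps)$ by Lemma~\ref{lem:normal}. By (i), the first term is $\pi_{N_z}v+O(r)$ in general, and it is $O(\eps)$ when $v=t$.
\end{proof}

\begin{lemma}\label{lem:zero}
The set $Z$ is a compact smooth $m$-manifold without boundary, and the restriction of $\nu$ to $Z$ is a diffeomorphism onto $\mani$. Every $x\in Z$ satisfies $\norm{x-\nu(x)}=O(\eps^2)$ and $\angle(T_xZ,T_{\nu(x)})=O(\alpha)$.
\end{lemma}
\begin{proof}
Let $x\in Z$ be at distance $s$ from $\mani$. Lemma~\ref{lem:Psi}(ii) gives $s=O(rs+\eps^2)$, so $s=O(\eps^2)$. In particular $s<\ell$, and the compact set $Z$ lies in the interior of $U$.

Fix $z\in\mani$. On $N_z\cap B(0,\ell)$, define $\Gamma(n)=n-\pi_{N_z}\Psi(z+n)$. Recall that $\nu(z+n)=z$. By Lemma~\ref{lem:Psi}(ii) and (iii),
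\[
\norm{\Gamma(n)}=O(\eps^2)\le\ell\qquad\text{and}\qquad\norm{D\Gamma(n)}=O(r+\lambda\eps)\le1/2.
\]
So $\Gamma$ has exactly one fixed point. By Lemma~\ref{lem:normal}, $\pi_{N_z}$ is injective on $L_{z+n}$, which contains $\Psi(z+n)$. Therefore, $n$ is a fixed point if and only if $\Psi(z+n)=0$. This shows that $\nu$ maps $Z$ bijectively onto $\mani$.

Let $x\in Z$ and $z=\nu(x)$. The map $\pi_{N_z}$ remains injective on $L_y$ for $y$ near $x$. So near $x$, the set $Z$ is the zero set of the smooth map $\pi_{N_z}\Psi$ into $N_z$. Its derivative at $x$ is invertible on $N_z$ by Lemma~\ref{lem:Psi}(iii). The implicit function theorem shows that $Z$ is a smooth $m$-manifold near $x$ and that $T_xZ\cap N_z=\{0\}$. The kernel of $D\nu(x)$ is $N_z$, so the bijection $\nu|_Z$ is a diffeomorphism.

Write a unit vector $t\in T_xZ$ as $t_1+t_2$, with $t_1\in T_z$ and $t_2\in N_z$. As $D\Psi(x)t=0$, Lemma~\ref{lem:Psi}(iii) gives
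\[
\norm{t_2}/2\le\norm{D\Psi(x)t_2}=\norm{D\Psi(x)t_1}=O(\alpha).\qedhere
\]
\end{proof}

In the next proof, only one term is of order one. It is a convex combination of second derivatives of patches, so no constant factor is lost.

\begin{lemma}\label{lem:geodesic}
Every unit speed geodesic $c$ of $Z$ satisfies $\norm{c''}\le1+O(\delta)$.
\end{lemma}
\begin{proof}
Let $x=c(0)$, $t=c'(0)$ and $z=\nu(x)$. By Lemmas~\ref{lem:Psi}(i) and~\ref{lem:zero}, every $p\in P\cap B(x,r)$ satisfies $\psi_p(x)=O(\eps^2)$ and $\partial_t\psi_p(x)=O(\alpha)$. By Lemma~\ref{lem:curv}, $\norm{\partial_t^2\psi_p(x)}\le1+O(r+\eta)$. The product rule and Lemma~\ref{lem:weight} give
\begin{align*}
\norm{\psi(x)}&=O(\eps^2),\\
\norm{\partial_t\psi(x)}&=O(\alpha+\eps^2/\sigma)=O(\alpha),\\
\norm{\partial_t^2\psi(x)}&\le1+O(r+\eta+\alpha/\sigma+\eps^2/\sigma^2)\le1+O(\delta).
\end{align*}
Here we used $\alpha/\sigma=128(\lambda+\lambda^2)$. Lemma~\ref{lem:normal} then yields
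\[
\norm{\partial_t^2\Psi(x)}
=\norm{\Pi_x\partial_t^2\psi+2(\partial_t\Pi_x)\partial_t\psi+(\partial_t^2\Pi_x)\psi}
\le1+O(\delta+r\alpha/\sigma+r\eps^2/\sigma^2)\le1+O(\delta).
\]
Differentiating $\Psi\circ c=0$ twice gives $D\Psi(x)c''(0)=-\partial_t^2\Psi(x)$. The vector $c''(0)$ lies in $N_xZ$, which makes an angle $O(\alpha)$ with $N_z$. So Lemma~\ref{lem:Psi}(iii) gives $\norm{D\Psi(x)c''(0)}\ge(1-O(r+\alpha))\norm{c''(0)}$. The lemma follows because $r+\alpha\le\min\{3c_0,2\delta\}$.
\end{proof}

\begin{lemma}\label{lem:reach}
The reach of $Z$ is at least $1/(1+O(\delta))$.
\end{lemma}
\begin{proof}
Take distinct $x,y\in Z$, and let $a=\norm{y-x}$, $x'=\nu(x)$ and $y'=\nu(y)$. By Lemma~\ref{lem:basic}(i), it suffices to prove that $\norm{\pi_{N_xZ}(y-x)}\le(1+O(\delta))\,a^2/2$.

Suppose that $a\ge r$. By Lemma~\ref{lem:zero}, and Lemma~\ref{lem:basic}(i) applied to $\mani$,
\begin{align*}
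\norm{\pi_{N_xZ}(y-x)}
&\le\norm{\pi_{N_{x'}}(y'-x')}+O(\eps^2+\alpha a)\\
&\le\tfrac12\bigl(a+O(\eps^2)\bigr)^2+O(\eps^2+\alpha a)\\
&\le\bigl(1+O(\eta^2+\alpha/r)\bigr)\,a^2/2.
\end{align*}
This is enough because $\eta^2\le\lambda^2$ and $\alpha/r=(1+\lambda)\eta\le\lambda+\lambda^2$.

Suppose that $a<r$. Lemma~\ref{lem:basic}(ii) gives $\norm{y'-x'}\le(1+O(\eps^2))a<2r$. Apply Lemma~\ref{lem:graph} at $x'$ with $E=T_{x'}$ and $\rho=2r$. Lifting a segment to the graph gives a path in $\mani$ from $x'$ to $y'$ of length at most $(1+O(r))a$. By Lemmas~\ref{lem:basic}(iv) and~\ref{lem:zero}, $D\nu$ maps every unit tangent vector of $Z$ to a vector of length at least $1-O(\alpha)$. So the preimage of this path under $\nu|_Z$ joins $x$ to $y$ and has length at most $(1+O(r+\alpha))a$.

Let $c$ be a shortest unit speed geodesic of $Z$ from $x$ to $y$, and let $a'\le(1+O(r+\alpha))a$ be its length. Taylor's theorem and Lemma~\ref{lem:geodesic} give
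\[
\norm{\pi_{N_xZ}(y-x)}\le\norm{y-x-a'c'(0)}\le(1+O(\delta))\,a'^2/2\le(1+O(\delta))\,a^2/2.\qedhere
\]
\end{proof}

We now put the pieces together.

\begin{theorem}\label{thm:main}
There are absolute constants $c_0,C>0$ with the following property. Let $\mani\subset\real^d$ be a compact smooth $m$-manifold without boundary and with reach at least one, and let $P$ be a finite $\eps$-sample of $\mani$. Let $r$ satisfy~\eqref{eq:param}, and put $\lambda=\sqrt m\,\eps/r$. Let $\varphi:\real^d\to\real^{d-m}$ be the function of Section~\ref{sec:def}, and let $Z$ be the set of its zeros within distance $r/8$ from $\mani$. Then $\varphi(x)$ depends only on $P\cap B(x,3r)$, and the following statements hold.
\begin{enumerate}
\item $Z$ is a smooth manifold ambient isotopic to $\mani$, and the nearest point map restricts to a diffeomorphism from $Z$ onto $\mani$.
\item The Hausdorff distance between $Z$ and $\mani$ is at most $C\eps^2$.
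\item For every $x\in Z$, $\angle(N_xZ,N_{\nu(x)})\le C(1+\lambda)\eps$.
\item The reach of $Z$ is at least $1/(1+C(r+\lambda+\lambda^2))$.
\end{enumerate}
In particular, if $0<\theta\le c_0$ and $\sqrt m\,\eps\le\theta^2$, then the choice $r=\sqrt m\,\eps/\theta$ gives Hausdorff error $O(\eps^2)$, angular error $O(\eps)$, and reach at least $1-O(\theta)$.
\end{theorem}
\begin{proof}
Locality was shown in Section~\ref{sec:def}. Lemma~\ref{lem:zero} gives (ii), (iii), and the diffeomorphism in (i). For $\tau\in[0,1]$, the map $z\mapsto(1-\tau)z+\tau(\nu|_Z)^{-1}(z)$ is an embedding of $\mani$, because $\nu$ is a smooth left inverse of it. These maps form a smooth isotopy, which extends to $\real^d$ by the isotopy extension theorem. Statement (iv) is Lemma~\ref{lem:reach}. For the last choice of $r$, we have $\lambda=\theta$, $r\le\theta$ and $\eps/r\le\theta$, so~\eqref{eq:param} holds.
\end{proof}

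By (ii), $Z$ is also the set of zeros within distance $\eps$ from $\mani$, which is the set considered in~\cite{CC}.

The usual bump construction (see, for example,~\cite{AL}) shows that the orders $\eps^2$ and $\eps$ cannot be improved. Let $S$ be an $m$-sphere of radius two, and let $n$ be its outward radial unit vector at a point $z$. The map $x\mapsto x+c\eps^2\chi(4\norm{x-z}/\eps)\,n$ has first derivative $\mat I+O(c\eps)$ and second derivative $O(c)$. For a small absolute constant $c$, it takes $S$ to a manifold $S'$ with reach at least one~\cite[Theorem~4.19]{Fed}. An $(\eps/2)$-sample of $S$ that avoids $B(z,\eps/4)$ is an $\eps$-sample of both manifolds. Their Hausdorff distance is $\Omega(\eps^2)$, and their tangent spaces differ by $\Omega(\eps)$ at some pair of corresponding points. As for the reach, a compact boundaryless manifold within Hausdorff distance $O(\eps^2)$ from the unit sphere lies in a ball of radius $1+O(\eps^2)$, so its reach is at most $1+O(\eps^2)$.

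\section{Projection operator}

We use the analogue of the iteration in~\cite{CC}:
\[
x_{i+1}=x_i-\mat B_{x_i}\varphi(x_i)=x_i-\Psi(x_i).
\]
A step from $x_i$ uses only $P\cap B(x_i,3r)$. We first show that each step shrinks the residual.

\begin{lemma}\label{lem:step}
Let $x\in U$ be at distance $s$ from $\mani$, and let $x^+=x-\Psi(x)$. Then $x^+\in U$,
\[
\norm{x^+-\nu(x)}=O(rs+\eps^2),\qquad\text{and}\qquad\norm{\Psi(x^+)}=O(r+\lambda\eps)\cdot\norm{\Psi(x)}.
\]
\end{lemma}
\begin{proof}
The first bound is Lemma~\ref{lem:Psi}(ii), and it implies that $x^+\in U$. Applying Lemma~\ref{lem:Psi}(ii) again, at $x^+$, gives
\begin{equation}\label{eq:residual}
\norm{\Psi(x^+)}=O(rs+\eps^2).
\end{equation}
If $s>\ell$, then $\eps^2<rs$. So $\norm{\Psi(x)}\ge s/2$ and $\norm{\Psi(x^+)}=O(rs)$, as required.

Suppose that $s\le\ell$. Let $z=\nu(x)$, and let $\tilde x$ be the point of $Z$ with $\nu(\tilde x)=z$. The segment $\tilde xx$ lies in $(z+N_z)\cap B(z,\ell)$. Integrating Lemma~\ref{lem:Psi}(iii) along it gives
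\[
\Psi(x)=x-\tilde x+O(r+\lambda\eps)\cdot\norm{x-\tilde x}.
\]
Hence $\norm{x^+-\tilde x}=O(r+\lambda\eps)\cdot\norm{\Psi(x)}$. Both $x^+$ and $\tilde x$ are within distance $O(\eps^2)\le\ell$ from $z$, so $\norm{D\Psi}\le2$ on the segment between them. Thus $\norm{\Psi(x^+)}\le2\norm{x^+-\tilde x}$.
\end{proof}

\begin{theorem}
Under the assumptions of Theorem~\ref{thm:main}, let $x_0$ be at distance $s\le r/8$ from $\mani$.
\begin{enumerate}
\item The sequence $(x_i)$ converges to a point of $Z$. Each step is at most $O(r+\lambda\eps)$ times as long as the previous one.
\item For all $i\ge1$, $\norm{x_i-\nu(x_0)}=O(rs+\eps^2)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:step}, all iterates lie in $U$, and the step lengths $\norm{\Psi(x_i)}$ decrease by a factor $O(r+\lambda\eps)\le1/2$. So the sequence converges in $U$, and $\Psi$ vanishes at the limit by continuity. For $i\ge1$,
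\[
\norm{x_i-\nu(x_0)}\le\norm{x_1-\nu(x_0)}+2\norm{\Psi(x_1)},
\]
which is $O(rs+\eps^2)$ by Lemma~\ref{lem:step} and~\eqref{eq:residual}.
\end{proof}

For comparison, take $r=m\eps/c_0$ with $m\eps\le c_0^2$. Then every initial point within distance $4m\eps$ from $P$ is allowed, and the bound in (ii) is $O(m^2\eps^2)$. The corresponding bound in~\cite{CC} is $O(m^{7/2}\eps^2)$.

\section{Conclusion}

An arbitrary $\eps$-sample determines a locally supported function whose zero set near $\mani$ has errors of optimal order, with absolute constants, and retains almost all of the reach. The dimension $m$ still enters in two places. Our bound $O(\eps)$ on the angular error needs a support radius of order $\sqrt m\,\eps$, and the construction needs $\eps=O(m^{-1/4})$. We do not know whether either dependence is necessary for a local reconstruction. It would also be useful to attain the same bounds with a function in closed form, and to extend them to noisy samples.

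\end{document}
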